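\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand\EE{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\RR{\mathbb{R}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cX{\mathcal{X}}
\newcommand\eps{\varepsilon}
\newcommand\dist{\operatorname{dist}}
\newcommand\one{\mathbf{1}}
\newcommand\oM{\overline{M}}
\newcommand\uM{\underline{M}}

\begin{document}

\title[Stability of Harnack inequalities]{Stability of Harnack Inequalities for Markov Processes with Jumps under Changes of Measure}
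\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the scale-invariant elliptic and parabolic Harnack inequalities are stable under Girsanov and killing transforms of an arbitrary Hunt process on a geodesic space. The transform must change the jump kernel by a bounded factor, and the two laws, observed until the exit from a ball, must stay at total variation distance uniformly less than one. The perturbation need not be small. The original process is assumed to satisfy only the Harnack inequality itself: we use no symmetry, no reference measure, and no estimate of a heat kernel or Green function. Neither hypothesis on the transform can be omitted. For diffusions we obtain a necessary and sufficient condition on the size of the perturbation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:Introduction}

A Markov process satisfies a Harnack inequality when its exit distributions from a ball are comparable for all starting points near the center. A basic problem is to decide which perturbations of the process preserve this property. For symmetric diffusions, Barlow and Murugan \cite{BM} proved that the elliptic inequality survives bounded changes of the Dirichlet form. For diffusions in $\RR^d$, Sturm \cite{Sturm} showed how to carry the parabolic inequality through a Girsanov transform. For processes with jumps, the perturbation theorems known to us need more than the Harnack inequality for the original process, typically two-sided kernel bounds or functional inequalities. Such information is often unavailable.

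In this article we solve the stability problem for changes of measure that are uniformly non-singular and alter the jump kernel by a bounded factor. We show that no additional information about the original process is needed.

Let $(E,\dist)$ be a locally compact, separable, geodesic metric space, with open balls $B(x,r)$. We consider a Hunt process $X$ with infinite lifetime, laws $\PP_z$ and state space $\cX$, in one of two settings.

In the \emph{elliptic setting}, $\cX=E$, and a \emph{domain} is an open set.

In the \emph{parabolic setting}, $\cX=\RR\times E$, and the first coordinate of $X$ decreases with unit speed. This includes time-dependent generators. We fix an increasing homeomorphism $\phi$ of $(0,\infty)$ such that, for some positive constants $C_\phi,\beta_1,\beta_2$,
\begin{equation}
\label{eq:Scale}
C_\phi^{-1}(R/r)^{\beta_1}\leq \phi(R)/\phi(r)\leq C_\phi(R/r)^{\beta_2},\quad\forall\, 0<r\leq R.
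\end{equation}
A \emph{domain} is now a cylinder
$$
Q_a(z,r):=(t-a\phi(r),t]\times B(x,r),\quad z=(t,x),\quad a,r>0.
$$

Let $M$ be a positive multiplicative functional of $X$ (see \S\ref{subsec:Notation}). For a domain $D$ with exit time $\tau_D$, and a function $g\geq 0$ on $\cX$, we set
$$
H^M_Dg(z):=\EE_z\left[M_{\tau_D}\,g(X_{\tau_D});\ \tau_D<\infty\right].
$$
We write $H_Dg$ when $M\equiv 1$. The harmonic, or caloric, functions of the process transformed by $M$ are the functions reproduced by the kernels $H^M_D$.

\begin{defn}[Harnack inequalities]
\label{defn:Harnack}
We say that $M$ satisfies (EH) if there are constants $K\geq1$, $\eta\in(0,1)$ and $R_0\in(0,\infty]$ such that, for all $g\geq0$ and all balls $B=B(x,r)$ with $r<R_0$,
\begin{equation}
\tag{EH}
H^M_Bg(y)\leq K\,H^M_Bg(x)\quad\hbox{if }\dist(x,y)\leq\eta r.
\end{equation}
We say that $M$ satisfies (PH) if there are such constants, and numbers $0<a_1<a_2<a_3$, such that for all $g\geq0$ and all cylinders $Q=Q_{a_3}((t,x),r)$ with $r<R_0$,
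\begin{equation}
\tag{PH}
H^M_Qg(t-s,y)\leq K\,H^M_Qg(t,x)\quad\hbox{if }\dist(x,y)\leq\eta r\hbox{ and } a_1\leq s/\phi(r)\leq a_2.
\end{equation}
We say that $X$ satisfies one of these inequalities if $M\equiv1$ does.
\end{defn}

Moving the center gives the usual comparison of a supremum with an infimum, on smaller balls or cylinders. Our hypotheses on the transform are the following.

\begin{assump}[The multiplicative functional]
\label{assump:M}
There are constants $J\geq1$ and $c\in(0,1]$ such that the following hold.
\begin{enumerate}
\item[1.] $M$ is a supermartingale under every $\PP_z$.
\item[2.] Almost surely, $J^{-1}M_{s-}\leq M_s\leq JM_{s-}$ for all $s>0$.
\item[3.] For every ball $D=B(x,r)$, respectively every cylinder $D=Q_1(z^0,r)$, with $r<R_0$, we have
\begin{equation}
\label{eq:Overlap}
\EE_z\left[M_{\tau_D}\wedge1\right]\geq c,\quad\forall\, z\in D.
\end{equation}
\end{enumerate}
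\end{assump}

The first condition says that the transformed process is sub-Markovian. The second says that its jump kernel is comparable to that of $X$. The left-hand side of \eqref{eq:Overlap} is the mass common to the two laws up to time $\tau_D$. The constant $c$ may be arbitrarily small, and $J$ arbitrarily large. We can now state our main result.

\begin{thm}[Stability of the Harnack inequalities]
\label{thm:Main}
Suppose that $X$ satisfies \emph{(EH)}, respectively \emph{(PH)}, for radii less than $R_0$, and that Assumption \ref{assump:M} holds. Then $M$ satisfies \emph{(EH)} for radii less than $R_0$, respectively \emph{(PH)} for radii less than $R_0/C$. The constant $C$ and the new Harnack constants depend only on $c$, $J$, and the constants in \eqref{eq:Scale} and in the Harnack inequality for $X$.
\end{thm}

When $M$ is a martingale, the statement is symmetric in the two processes.

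\begin{thm}[Processes at total variation distance less than one]
\label{thm:TV}
Let $X$ and $X'$ be Hunt processes with infinite lifetime whose laws satisfy $d\PP'_z=M_s\,d\PP_z$ on $\cF_s$, for all $s$ and $z$. Suppose that $M$ is a positive multiplicative functional satisfying the second condition in Assumption \ref{assump:M}, and that
$$
\sup_D\ \sup_{z\in D}\ \sup_{F\in\cF_{\tau_D}}\left|\PP_z(F)-\PP'_z(F)\right|<1,
$$
where $D$ ranges over all balls, respectively all cylinders $Q_1(z^0,r)$. Then $X$ satisfies \emph{(EH)}, respectively \emph{(PH)}, at all radii if and only if $X'$ does. The same equivalence holds for small radii if the hypothesis holds for small radii.
\end{thm}

Condition \eqref{eq:Overlap} is easy to check. If $M=\cE(N)e^{-A}$, it is equivalent to a uniform bound on $\EE_z\left[[N]_{\tau_D}+A_{\tau_D}\right]$, which is a BMO condition with no restriction on the norm (Proposition \ref{prop:Energy}). For diffusions, no weaker condition on the size of $[N]+A$ suffices.

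\begin{thm}[A necessary and sufficient condition for diffusions]
\label{thm:Converse}
Suppose that $X$ has continuous paths, satisfies \emph{(EH)} for radii less than $R_0$, and leaves every ball of such a radius almost surely. Let $A$ be a finite, continuous, nondecreasing additive functional. The following are equivalent.
\begin{enumerate}
\item[(a)] There are positive constants $\Lambda_0$ and $R_1$ such that $\EE_y[A_{\tau_B}]\leq\Lambda_0$ for all balls $B$ of radius less than $R_1$, and all $y\in B$.
\item[(b)] The functional $\cE(N)e^{-A'}$ satisfies \emph{(EH)} whenever $N$ is a continuous local martingale additive functional, $A'$ is a continuous nondecreasing additive functional, and $[N]+A'$ is at most a constant multiple of $A$.
\item[(c)] The functional $e^{-A}$ satisfies \emph{(EH)}.
\end{enumerate}
If $R_0=\infty$, the three conditions are also equivalent when each is required at all radii.
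\end{thm}

The difficulty in Theorem \ref{thm:Main} comes from the jumps. When the paths are continuous, the value $u(X_{\tau_D})$ of a harmonic function is at most the supremum of $u$ on a slightly larger domain, and H\"older's inequality separates it from the weight $M$. When the process jumps, $u(X_{\tau_D})$ depends on $u$ in the whole space, and it need not have any moment of order greater than one. Example \ref{exmp:Jumps} shows that this obstruction is real. We overcome it by measuring the boundary data with the supremum of their \emph{unperturbed} extension $H_Du$ over $D$. In this norm the two exit kernels can be compared using only the strong Markov property, and the error can be absorbed by an iteration.

\subsection{Outline of the article}
In \S\ref{sec:Moments} we show that \eqref{eq:Overlap} improves itself to moment bounds for $M$ and $1/M$. The core of the proof is \S\ref{sec:Local}, where we transfer a Harnack inequality along a nested family of domains, without using any geometry. In \S\ref{sec:Chains} we construct such families and prove Theorems \ref{thm:Main} and \ref{thm:TV}. We give applications to non-local operators and to diffusions on fractals in \S\ref{sec:Applications}. In \S\ref{sec:Optimality} we prove Theorem \ref{thm:Converse}, and we show that the hypotheses cannot be omitted.

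\subsection{Comparison with previous research}
The closest earlier work is that of Sturm \cite{Sturm}, who treats parabolic operators in $\RR^d$ with singular lower-order terms by combining Girsanov's theorem with an interpolation argument of Fabes and Stroock \cite{FS}. We follow his general plan. We also use two of his devices, the truncation of the data to earlier times and the polynomial growth of the Harnack constant near the boundary. Epstein and Pop \cite[\S 7.3]{EP} carry out both for degenerate diffusions. These arguments require continuous paths.

The relation between BMO martingales and reverse H\"older inequalities, on which \S\ref{sec:Moments} is modeled, is due to Kazamaki \cite{Kazamaki} and to Dol\'eans-Dade and Meyer \cite{DM}. For continuous paths, Theorem \ref{thm:Main} could be derived by combining that theory with Sturm's argument, so the main new case is that of jumps. Theorem \ref{thm:Converse} is a scale-invariant analogue, for arbitrary diffusions, of the link between Harnack's inequality and the Kato class found by Aizenman and Simon \cite{AS}. See \cite{CZ} for Brownian motion with a Kato class drift.

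For the isotropic stable process, Schilling and Vondra\v cek \cite{SV} prove a Harnack inequality for purely discontinuous Feynman--Kac transforms, using Green function estimates. Chen, Kim and Song \cite{CKS} prove the stability of two-sided heat kernel bounds under Kato class transforms. General sufficient conditions for Harnack and boundary Harnack inequalities are given in \cite{HN} and \cite{BKK}. Energy methods are applied to symmetric jump processes in \cite{CKW1,CKW2}, to non-symmetric ones in $\RR^d$ in \cite{KW}, and to non-symmetric diffusions on fractals in \cite{Lierl}. Each of these works starts from quantitative information about the process. To our knowledge, Theorem \ref{thm:Main} is the first stability theorem for jump processes that assumes only the Harnack inequality, in either the elliptic or the parabolic case.

Our result settles only the absolutely continuous part of the general stability problem, and we do not know of a source that records this part as a conjecture. Bounded changes of the principal part, as in \cite{BM,CKW2}, usually produce mutually singular laws, and we do not treat them. Some critical drifts that Euclidean methods can handle, such as general drifts in $L^d(\RR^d)$ \cite{Safonov}, also fall outside \eqref{eq:Overlap}.

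\subsection{Notations and conventions}
\label{subsec:Notation}
We denote the natural filtration of $X$ by $\{\cF_s\}$ and the shift operators by $\theta_s$, and we set $\tau_D:=\inf\{s\geq0:X_s\notin D\}$. In both settings, $\tau_D>0$ almost surely when $X_0\in D$. Functions on $\cX$ are universally measurable.

A positive multiplicative functional is an adapted c\`adl\`ag process $M$ with values in $(0,\infty)$, such that $M_0=1$ and, almost surely, $M_{s+s'}=M_s\,(M_{s'}\circ\theta_s)$ for all $s,s'\geq0$. If $M$ is a supermartingale, then $M_\infty$ is its almost sure limit. We write $\cE(N)$ for the stochastic exponential of $N$, and $[N]$ for its quadratic variation. We use versions of stochastic integrals that do not depend on the starting point \cite{CJPS}.

The function $H^M_Dg$ is defined on all of $\cX$, and it equals $g$ outside $D$. The strong Markov property gives
\begin{equation}
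\label{eq:Reproducing}
H^M_Dg=H^M_{D'}\left(H^M_Dg\right),\quad\forall\, D'\subseteq D.
\end{equation}
Finally, we let
$$
\oM_D:=\sup_{s<\tau_D}M_s,\qquad \uM_D:=\inf_{s<\tau_D}M_s,\qquad \|f\|_D:=\sup_D|f|.
$$

\section{Moment bounds for the multiplicative functional}
\label{sec:Moments}
In this section we fix a domain $D$ and write $\tau:=\tau_D$. We first show that a uniform lower bound on the common mass forces polynomial tails for $\oM_D$ and $1/\uM_D$. We then express that lower bound in terms of the quadratic variation.

\begin{prop}[Moment bounds]
\label{prop:Moments}
Suppose that $M$ satisfies the first two conditions in Assumption \ref{assump:M}, and that \eqref{eq:Overlap} holds on $D$. Then there are constants $\gamma\in(0,1]$ and $\Lambda\geq1$, depending only on $c$ and $J$, such that
\begin{equation}
\label{eq:Moments}
\EE_z\left[\oM_D^{\,1+\gamma}\right]\leq\Lambda,\qquad \EE_z\left[\uM_D^{-\gamma}\right]\leq\Lambda,\quad\forall\, z\in D.
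\end{equation}
\end{prop}

\begin{proof}
Let $\lambda:=2/c$ and $q:=1-c/2$, and set
$$
S:=\inf\{s:M_s<1/\lambda\},\qquad T:=\inf\{s:M_s>\lambda\}.
$$
By right continuity and the bound on the jumps, when these times are finite we have
\begin{equation}
\label{eq:Overshoot}
(J\lambda)^{-1}\leq M_S\leq\lambda^{-1},\qquad \lambda\leq M_T\leq J\lambda.
\end{equation}

\setcounter{step}{0}
\begin{step}[One crossing]
Optional stopping gives $\EE_z[M_\tau;S<\tau]\leq1/\lambda$. By \eqref{eq:Overlap}, it follows that $c\leq\PP_z(S\geq\tau)+1/\lambda$. Optional stopping also gives
$$
\EE_z[M_T;T<\tau]+\EE_z[M_\tau;T\geq\tau]\leq1.
$$
In particular $\PP_z(T<\tau)\leq1/\lambda$, and so the second term is at least $c-1/\lambda$, again by \eqref{eq:Overlap}. We obtain
\begin{equation}
\label{eq:One_crossing}
\PP_z(S<\tau)\leq q,\qquad \EE_z[M_T;T<\tau]\leq q,\quad\forall\, z\in D.
\end{equation}
\end{step}

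\begin{step}[Successive crossings]
Let $S_0=T_0:=0$, $S_{k+1}:=S_k+S\circ\theta_{S_k}$ and $T_{k+1}:=T_k+T\circ\theta_{T_k}$. From \eqref{eq:One_crossing}, the strong Markov property and the multiplicativity of $M$, we have
$$
\PP_z(S_k<\tau)\leq q^k,\qquad \PP_z(T_k<\tau)\leq\EE_z[M_{T_k};T_k<\tau]\leq q^k.
$$
Hence only finitely many of these times precede $\tau$. By \eqref{eq:Overshoot}, on the event $\{S_k<\tau\leq S_{k+1}\}$ we have $\uM_D\geq(J\lambda)^{-k-1}$. On the event $\{T_k<\tau\leq T_{k+1}\}$ we have $\oM_D\leq\lambda M_{T_k}$ and $M_{T_k}\leq(J\lambda)^k$.

Define $\gamma\in(0,1]$ by $(J\lambda)^\gamma=q^{-1/2}$. Summing over $k$, we find
$$
\EE_z\left[\uM_D^{-\gamma}\right]\leq(J\lambda)^\gamma\sum_{k\geq0}q^{k/2},\qquad
\EE_z\left[\oM_D^{\,1+\gamma}\right]\leq\lambda^{1+\gamma}\sum_{k\geq0}q^{k/2}.
$$
\end{step}
This proves \eqref{eq:Moments}.
\end{proof}

\begin{prop}[Equivalence with a BMO condition]
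\label{prop:Energy}
Let $M=\cE(N)e^{-A}$, where $N$ is a local martingale additive functional with $J^{-1}\leq1+\Delta N\leq J$, and $A$ is a finite, continuous, nondecreasing additive functional. Then $M$ satisfies the first two conditions in Assumption \ref{assump:M}. Moreover, \eqref{eq:Overlap} holds on $D$ for some $c>0$ if and only if, for some $\Lambda_0<\infty$,
\begin{equation}
\label{eq:Energy}
\EE_z\left[[N]_\tau+A_\tau\right]\leq\Lambda_0,\quad\forall\, z\in D.
\end{equation}
Each of the constants $c$ and $\Lambda_0$ can be chosen in terms of the other and $J$.
\end{prop}

\begin{proof}
The process $M$ is a positive local supermartingale, hence a supermartingale, and $M_s/M_{s-}=1+\Delta N_s$. We have $\log M=N-G$, where
$$
G_s:=\tfrac12[N^c]_s+\sum_{s'\leq s}\left(\Delta N_{s'}-\log(1+\Delta N_{s'})\right)+A_s.
$$
Since $w-\log(1+w)$ is comparable to $w^2$ when $1+w\in[J^{-1},J]$, there is a constant $C_J$ such that
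$$
C_J^{-1}([N]+A)\leq G\leq C_J([N]+A).
$$

If \eqref{eq:Energy} holds, then $\EE_z|\log M_\tau|\leq\sqrt{\Lambda_0}+C_J\Lambda_0$. Jensen's inequality gives \eqref{eq:Overlap} with $c=\exp(-\sqrt{\Lambda_0}-C_J\Lambda_0)$.

Conversely, suppose that \eqref{eq:Overlap} holds, and let $\sigma$ be a bounded stopping time that reduces $N$. Since $M_{\sigma\wedge\tau}\geq\uM_D/J$, Proposition \ref{prop:Moments} gives
$$
\EE_z[G_{\sigma\wedge\tau}]=\EE_z[-\log M_{\sigma\wedge\tau}]\leq\log J+\gamma^{-1}\log\Lambda.
$$
Letting $\sigma$ increase to infinity along a localizing sequence, we obtain \eqref{eq:Energy}.
\end{proof}

\section{The Harnack inequality along a family of domains}
\label{sec:Local}
We now prove a local form of Theorem \ref{thm:Main}. To treat both settings together, we let $\cX^-:=\cX$ in the elliptic setting, and $\cX^-:=(-\infty,t_*)\times E$, for some fixed $t_*$, in the parabolic setting. In either case the process never leaves $\cX^-$.

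\begin{assump}[The family of domains]
\label{assump:Family}
We are given an increasing family of domains $\{D_\rho\}_{\rho\in[1/2,1]}$, a point $o\in D_{1/2}$, and constants $K_0\geq1$ and $m>0$. Writing $H_\rho:=H_{D_\rho}$, we assume that
\begin{equation}
\label{eq:Polynomial_Harnack}
\|H_{\rho'}g\|_{D_\rho\cap\cX^-}\leq K_0(\rho'-\rho)^{-m}H_{\rho'}g(o),
\end{equation}
for all $1/2\leq\rho<\rho'\leq1$ and all $g\geq0$.
\end{assump}

\begin{thm}[Local stability]
\label{thm:Local}
Suppose that Assumption \ref{assump:Family} holds. Let $M$ be a positive multiplicative functional that satisfies the second condition in Assumption \ref{assump:M}, and the moment bounds \eqref{eq:Moments} on $D_1$. Then there is a constant $K_1=K_1(K_0,m,J,\gamma,\Lambda)$ such that
$$
\|H^M_{D_1}g\|_{D_{1/2}\cap\cX^-}\leq K_1\,H^M_{D_1}g(o),\quad\forall\, g\geq0.
$$
\end{thm}

Here $M$ is not assumed to be a supermartingale, so creation of mass is allowed whenever \eqref{eq:Moments} holds. The proof uses two lemmas. The first replaces H\"older's inequality. Its proof is a form of the classical argument for increasing processes with bounded potential.

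\begin{lem}[Comparison of the exit kernels]
\label{lem:Comparison}
Let $M$ satisfy the second condition in Assumption \ref{assump:M}, and \eqref{eq:Moments} on a domain $D$. Then, for all bounded $g\geq0$, all $z\in D$ and all $\lambda\geq1$,
\begin{align}
\label{eq:Upper}
H^M_Dg(z)&\leq J\lambda\,H_Dg(z)+J\Lambda\lambda^{-\gamma}\|H_Dg\|_D,\\
\label{eq:Lower}
H_Dg(z)&\leq J\lambda\,H^M_Dg(z)+\Lambda\lambda^{-\gamma}\|H_Dg\|_D.
\end{align}
\end{lem}

\begin{proof}
Let $\tau:=\tau_D$ and $\xi:=g(X_\tau)\one_{\{\tau<\infty\}}$. For any stopping time $T$, the strong Markov property gives
\begin{equation}
\label{eq:Stopping}
\EE_z[\xi;T<\tau]=\EE_z[H_Dg(X_T);T<\tau]\leq\|H_Dg\|_D\,\PP_z(T<\tau).
\end{equation}
The bound on the jumps of $M$, applied at the exit time, gives
\begin{equation}
\label{eq:Last_jump}
J^{-1}\uM_D\leq M_\tau\leq J\,\oM_D\quad\hbox{on }\{\tau<\infty\}.
\end{equation}

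For $b>0$ and $T:=\inf\{s:M_s>b\}$, we have $\{T<\tau\}=\{\oM_D>b\}$. Using \eqref{eq:Stopping} for each $b>\lambda$, we obtain
\begin{align*}
\EE_z\left[\oM_D\,\xi\right]
&\leq\lambda\,\EE_z[\xi]+\int_\lambda^\infty\EE_z\left[\xi;\oM_D>b\right]db\\
&\leq\lambda\,H_Dg(z)+\|H_Dg\|_D\,\EE_z\left[(\oM_D-\lambda)^+\right].
\end{align*}
The last expectation is at most $\Lambda\lambda^{-\gamma}$, by \eqref{eq:Moments}. Together with \eqref{eq:Last_jump}, this proves \eqref{eq:Upper}.

For $T:=\inf\{s:M_s<1/\lambda\}$, the event $\{T<\tau\}=\{\uM_D<1/\lambda\}$ has probability at most $\Lambda\lambda^{-\gamma}$. On its complement, \eqref{eq:Last_jump} gives $\xi\leq J\lambda M_\tau\xi$. Splitting $\EE_z[\xi]$ according to this event and using \eqref{eq:Stopping}, we obtain \eqref{eq:Lower}.
\end{proof}

In the parabolic setting, \eqref{eq:Polynomial_Harnack} gives no control at times close to that of $o$. The next lemma shows that none is needed once the data are truncated.

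\begin{lem}[Data supported at earlier times]
\label{lem:Earlier}
If $g\geq0$ vanishes outside $\cX^-$, then $\|H_Dg\|_D=\|H_Dg\|_{D\cap\cX^-}$ for every domain $D$.
\end{lem}

\begin{proof}
Only the parabolic setting needs an argument. Let $z=(t,x)\in D$ with $t\geq t_*$, and let $s:=t-t_*+\eps$ with $\eps>0$. On $\{s<\tau_D\}$ we have $X_s\in D\cap\cX^-$, so
$$
\EE_z[g(X_{\tau_D});s<\tau_D]=\EE_z[H_Dg(X_s);s<\tau_D]\leq\|H_Dg\|_{D\cap\cX^-}.
$$
Since $g(X_{\tau_D})=0$ unless $\tau_D>t-t_*$, the left-hand side increases to $H_Dg(z)$ as $\eps\downarrow0$.
\end{proof}

With these lemmas in hand, we turn to the

\begin{proof}[Proof of Theorem \ref{thm:Local}]
By monotone convergence, we may assume that $g$ is bounded. Let
$$
u:=H^M_{D_1}g,\qquad v:=u\one_{\cX^-}.
$$
These functions are bounded, by \eqref{eq:Moments} and \eqref{eq:Last_jump}. The bounds \eqref{eq:Moments} pass to every $D_\rho$, because $\tau_{D_\rho}\leq\tau_{D_1}$. Write $H^M_\rho:=H^M_{D_\rho}$. By \eqref{eq:Reproducing}, and because the process does not leave $\cX^-$, we have
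\begin{equation}
\label{eq:u_and_v}
u=H^M_\rho v\quad\hbox{on }D_\rho\cap\cX^-,\qquad H^M_\rho v(o)\leq u(o).
\end{equation}
We will estimate the bounded, nondecreasing function
$$
\Psi(\rho):=\sup_{1/2\leq\sigma\leq\rho}\|H_\sigma v\|_{D_\sigma},\quad\rho\in[1/2,1].
$$
Fix $1/2\leq\rho<\rho_2\leq1$, and let
$$
\rho_1:=\frac{\rho+\rho_2}2,\qquad \Theta:=K_0\left(\frac{\rho_2-\rho}2\right)^{-m}\geq 1.
$$
Let $\lambda,\mu\geq1$ be parameters, to be chosen in Step \ref{step:Absorb}.

\setcounter{step}{0}
\begin{step}[The estimate at the point $o$]
By \eqref{eq:Lower} with parameter $\mu$, and by \eqref{eq:u_and_v}, we have
\begin{equation}
\label{eq:At_o}
H_{\rho_i}v(o)\leq I:=J\mu\,u(o)+\Lambda\mu^{-\gamma}\Psi(\rho_2),\quad i=1,2.
\end{equation}
\end{step}

\begin{step}[The estimate of $u$ on $D_{\rho_1}\cap\cX^-$]
Let $z\in D_{\rho_1}\cap\cX^-$. By \eqref{eq:Polynomial_Harnack} and \eqref{eq:At_o}, we have $H_{\rho_2}v(z)\leq\Theta I$. Applying \eqref{eq:Upper} to $u(z)=H^M_{\rho_2}v(z)$, we obtain
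\begin{equation}
\label{eq:Inside}
\|v\|_{D_{\rho_1}}\leq J\lambda\Theta I+J\Lambda\lambda^{-\gamma}\Psi(\rho_2).
\end{equation}
\end{step}

\begin{step}[The estimate of $\Psi(\rho)$]
Let $\sigma\in[1/2,\rho]$ and $z\in D_\sigma\cap\cX^-$. When the process leaves $D_\sigma$, it either lands in $D_{\rho_1}$, or it leaves $D_{\rho_1}$ at the same instant. Therefore
$$
H_\sigma v(z)\leq\|v\|_{D_{\rho_1}}+H_{\rho_1}v(z)\leq\|v\|_{D_{\rho_1}}+\Theta I,
$$
where we used \eqref{eq:Polynomial_Harnack} and \eqref{eq:At_o} again. By Lemma \ref{lem:Earlier}, the same bound holds for all $z\in D_\sigma$. With \eqref{eq:Inside}, this gives
\begin{equation}
\label{eq:Psi}
\Psi(\rho)\leq(J\lambda+1)\Theta I+J\Lambda\lambda^{-\gamma}\Psi(\rho_2).
\end{equation}
\end{step}

\begin{step}[Absorbing the error]
\label{step:Absorb}
Choose
$$
\lambda:=(4J\Lambda)^{1/\gamma},\qquad \mu:=\left(4\Lambda(J\lambda+1)\Theta\right)^{1/\gamma}.
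$$
Inserting the definition of $I$ into \eqref{eq:Psi}, we obtain
\begin{equation}
\label{eq:Recursion}
\Psi(\rho)\leq\tfrac12\Psi(\rho_2)+C(\rho_2-\rho)^{-m'}u(o),
\end{equation}
where $m':=m(1+1/\gamma)$ and $C=C(K_0,m,J,\gamma,\Lambda)$.

Define $\omega\in(0,1)$ by $\omega^{m'}=3/4$, and apply \eqref{eq:Recursion} to consecutive terms of the sequence $1-\omega^k/2$, $k\geq0$. For every $n$, we find
$$
\Psi(1/2)\leq2^{-n}\Psi(1)+C\left(\frac{1-\omega}2\right)^{-m'}u(o)\sum_{k<n}\left(\frac23\right)^k.
$$
Since $\Psi(1)$ is finite, we conclude that $\Psi(1/2)\leq C'u(o)$.
\end{step}

Finally, \eqref{eq:u_and_v} and \eqref{eq:Upper} with $\lambda=1$ give $u\leq J(1+\Lambda)\Psi(1/2)$ on $D_{1/2}\cap\cX^-$. This proves the theorem.
\end{proof}

\section{Harnack chains and the stability theorems}
\label{sec:Chains}
The geodesic property is used only in this section, to verify Assumption \ref{assump:Family}. Fix $x_0\in E$ and $R<R_0$. In the elliptic setting, we let
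\begin{equation}
\label{eq:Elliptic_family}
o:=x_0,\qquad D_\rho:=B(x_0,\rho R).
\end{equation}
In the parabolic setting, we fix $t_0\in\RR$ and a constant $a$, and we let
\begin{equation}
\label{eq:Parabolic_family}
\begin{gathered}
o:=(t_0,x_0),\qquad t_*:=t_0-a\phi(R),\\
D_\rho:=\left(t_0-(a+2\rho)\phi(R),\,t_0\right]\times B(x_0,\rho R).
\end{gathered}
\end{equation}

\begin{lem}[Polynomial Harnack constants]
\label{lem:Chain}
Suppose that $X$ satisfies \emph{(EH)}, respectively \emph{(PH)}. Then there are constants $a$, $K_0$ and $m$, depending only on the constants in that inequality and in \eqref{eq:Scale}, such that the family \eqref{eq:Elliptic_family}, respectively \eqref{eq:Parabolic_family}, satisfies Assumption \ref{assump:Family}.
\end{lem}

\begin{proof}
We treat the parabolic setting. The elliptic case is obtained by ignoring the time coordinate.

By \eqref{eq:Scale}, we can choose an integer $n\geq4/\eta$ such that $na_1\phi(r)\geq a_3\phi(2r)$ for all $r>0$. We can then choose $a$, independent of $R$, such that
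\begin{equation}
\label{eq:Choice_a}
na_1\sum_{j\geq1}\phi(2^{-j}R)\leq(a-1)\phi(R).
\end{equation}

Let $\delta:=\rho'-\rho$, $h:=H_{\rho'}g$ and $(t,y)\in D_\rho\cap\cX^-$. We join $(t,y)$ to $o$ by a chain. A \emph{link of radius $r$} leads from $(t',y')$ to a point $(t'',y'')$ with $t''=t'+a_1\phi(r)$ and $\dist(y',y'')\leq\eta r$. We call it \emph{admissible} if $Q_{a_3}((t'',y''),r)\subseteq D_{\rho'}$. By \eqref{eq:Reproducing} and (PH), an admissible link with $r\leq R/2$ satisfies $h(t',y')\leq Kh(t'',y'')$. It therefore suffices to construct a chain of at most $C\log(2/\delta)$ such links.

\setcounter{step}{0}
\begin{step}[Reaching $x_0$]
Let $\ell\geq0$ be the least integer such that $r_0:=2^{-\ell-1}R$ satisfies
$$
r_0\leq\delta R,\qquad a_3\phi(r_0)\leq2\delta\phi(R).
$$
By \eqref{eq:Scale}, we have $\ell\leq C\log(2/\delta)$. Set $r_k:=2^kr_0$. For $k=0,\ldots,\ell$ in turn, we make $n$ links of radius $r_k$. In each of them we move along a fixed geodesic from $y$ to $x_0$, by the distance $\eta r_k$ or until we reach $x_0$. By \eqref{eq:Choice_a}, the time coordinate stays below $t_0-\phi(R)$.

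The links with $k=0$ are admissible, by the choice of $r_0$. Let $k\geq1$. The time that has already elapsed is at least $na_1\phi(r_{k-1})\geq a_3\phi(r_k)$, so the cylinder of the link lies above time $t$. Moreover, either we are at $x_0$, or we have moved toward $x_0$ by at least $n\eta r_{k-1}\geq r_k$. Since $r_k\leq R/2$, in both cases the base of the cylinder lies in $B(x_0,\rho'R)$. Thus all the links are admissible. Since $n\eta r_\ell\geq R$, the last of them ends at $x_0$.
\end{step}

\begin{step}[Reaching $t_0$]
The remaining time $s$ lies in $(0,(a+2)\phi(R))$. By \eqref{eq:Scale}, there is an integer $n'$, independent of $R$, such that $(a+2)\phi(R)\leq n'a_1\phi(R/2)$. Hence $s=n'a_1\phi(r)$ for some $r\leq R/2$. We finish with $n'$ links of radius $r$ that stay at $x_0$. They are admissible, because the elapsed time is at least $na_1\phi(R/2)\geq a_3\phi(r)$.
\end{step}

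The chain has $n(\ell+1)+n'\leq C\log(2/\delta)$ links, and \eqref{eq:Polynomial_Harnack} follows.
\end{proof}

We can now prove the two stability theorems.

\begin{proof}[Proof of Theorem \ref{thm:Main}]
In the elliptic setting, Proposition \ref{prop:Moments} gives \eqref{eq:Moments} on $D_1=B(x_0,R)$. Lemma \ref{lem:Chain} and Theorem \ref{thm:Local} then show that $M$ satisfies (EH) with $\eta=1/3$.

In the parabolic setting, choose $C\geq1$ such that $\phi(CR)\geq(a+2)\phi(R)$ for all $R$. Then $D_1=Q_{a+2}(o,R)\subseteq Q_1(o,CR)$. If $CR<R_0$, Proposition \ref{prop:Moments} gives \eqref{eq:Moments} on the larger cylinder, and hence on $D_1$. We have
$$
D_{1/2}\cap\cX^-=\left(t_0-(a+1)\phi(R),\,t_0-a\phi(R)\right)\times B(x_0,R/2).
$$
Lemma \ref{lem:Chain} and Theorem \ref{thm:Local} therefore show that $M$ satisfies (PH) with $\eta=1/3$, and with $a+1/3$, $a+2/3$, $a+2$ in place of $a_1,a_2,a_3$.
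\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:TV}]
The functional $M$ is a martingale. On $\cF_{\tau_D}$, the variable $M_{\tau_D}$ is the density of the absolutely continuous part of $\PP'_z$ with respect to $\PP_z$, and the singular part is carried by $\{\tau_D=\infty\}$. It follows that $H^M_D$ is the exit kernel of $X'$, and that
$$
\EE_z[M_{\tau_D}\wedge1]=1-\sup_{F\in\cF_{\tau_D}}|\PP_z(F)-\PP'_z(F)|.
$$
Thus Assumption \ref{assump:M} holds, and Theorem \ref{thm:Main} gives one implication. For the other, exchange the two processes and replace $M$ by $1/M$.
\end{proof}

\begin{rmk}[Markov chains on graphs]
The elliptic results also hold when $E$ is a connected graph with its graph distance. We need only assume that the jump chain of $X$ moves to each neighbor with probability at least $p_0>0$. Longer jumps are allowed, and the chain need not be reversible. In the proof of Lemma \ref{lem:Chain}, a link with $\eta r_k\geq1$ now moves by $\lfloor\eta r_k\rfloor$ edges. A link with $\eta r_k<1$ moves by one edge, and uses the inequality $h(y'')\geq p_0h(y')$. Until $x_0$ is reached, each link advances by at least $\eta r_k/2$, which suffices because $n\geq4/\eta$.
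\end{rmk}

\section{Applications}
\label{sec:Applications}
In this section we translate Theorem \ref{thm:Main} into conditions on the coefficients of a generator. Suppose that $X$ has a jump kernel $\nu(z,dz')$, that is, its jump measure has compensator $\nu(X_s,dz')\,ds$. We consider the following data:
\begin{enumerate}
\item[1.] a Borel function $\kappa:\cX\times\cX\to[J^{-1},J]$;
\item[2.] a continuous local martingale additive functional $N^c$, with $d[N^c]_s=w(X_s)\,ds$;
\item[3.] a Borel function $V\geq0$.
\end{enumerate}
We measure their size by
$$
W(z):=w(z)+\int(\kappa(z,z')-1)^2\,\nu(z,dz')+V(z).
$$
Let $N^d$ be the compensated sum of $\kappa(X_{s-},X_s)-1$ over the jumps of $X$, and let
\begin{equation}
\label{eq:Transform}
M_s:=\cE(N^c+N^d)_s\exp\left(-\int_0^sV(X_{s'})\,ds'\right).
\end{equation}
This transform multiplies the jump kernel by $\kappa$, adds a drift, and kills at rate $V$. For instance, let $X$ be a jump diffusion in $\RR^d$ with generator $L$, diffusion matrix $\Sigma$ and continuous martingale part $X^c$, and let $dN^c=\psi(X)\cdot dX^c$. Then $w=\psi\cdot\Sigma\psi$, and the transformed generator is
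\begin{equation}
\label{eq:Generator}
L'u=Lu+\Sigma\psi\cdot\nabla u+\int(u(y)-u(x))(\kappa(x,y)-1)\,\nu(x,dy)-Vu.
\end{equation}

\begin{cor}[Perturbations with bounded potential]
\label{cor:Potential}
Suppose that $X$ satisfies \emph{(EH)}, respectively \emph{(PH)}, and that
\begin{equation}
\label{eq:Potential}
\EE_z\int_0^{\tau_D}W(X_s)\,ds\leq\Lambda_0,\quad\forall\, z\in D,
\end{equation}
for all balls $D$, respectively all cylinders $D=Q_1(z^0,r)$, of radius less than $R_0$. Then the functional \eqref{eq:Transform} satisfies \emph{(EH)}, respectively \emph{(PH)}, whatever the values of $\Lambda_0$ and $J$.
\end{cor}

\begin{proof}
Consider the successive exit times from domains of a fixed radius, each centered at the current position. They do not accumulate, because the paths have left limits. By \eqref{eq:Potential}, the function $W(X)$ is therefore locally integrable in time, and $M$ is well defined. With $N=N^c+N^d$ and $A=\int V(X)\,ds$, the left-hand sides of \eqref{eq:Energy} and \eqref{eq:Potential} coincide. We conclude by Proposition \ref{prop:Energy} and Theorem \ref{thm:Main}.
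\end{proof}

The next three consequences use no information about the Green function.

\begin{cor}[Measurable perturbations of L\'evy processes]
\label{cor:Levy}
Let $X$ be a non-constant L\'evy process in $\RR^d$ that satisfies \emph{(EH)} for small radii. If $W$ is bounded, then the operator \eqref{eq:Generator} satisfies \emph{(EH)} for small radii.
\end{cor}

\begin{proof}
The mean exit time of $X$ from balls of radius at most $1$ is bounded, so \eqref{eq:Potential} holds.
\end{proof}

No scaling, isotropy or absolute continuity of the L\'evy measure is required. The corollary applies to every anisotropic $\alpha$-stable process that satisfies Harnack's inequality; these are characterized, in the symmetric case, in \cite{BS}. Here $\kappa$ may be any Borel function with values in $[J^{-1},J]$ such that $|\kappa(x,y)-1|\leq C|x-y|^\beta$ for some $\beta>\alpha/2$. The corollary also applies to the subordinate Brownian motions of small order treated in \cite{KM}.

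\begin{cor}[Perturbations that are integrable in time]
\label{cor:Time}
Suppose that $X$ satisfies \emph{(PH)} at all radii, and that $W(t,x)\leq f(t)$ for some $f\in L^1(\RR)$. Then the functional \eqref{eq:Transform} satisfies \emph{(PH)} at all radii.
\end{cor}

\begin{proof}
Condition \eqref{eq:Potential} holds with $\Lambda_0=\|f\|_{L^1}$.
\end{proof}

This class is invariant under every scaling, and its norm may be arbitrarily large. The corollary gives the full parabolic Harnack inequality, with no tail term, for non-symmetric, time-dependent perturbations of the jump processes of \cite{CKW2} on geodesic spaces.

\begin{cor}[Drifts dominated by the gradient of a subharmonic function]
\label{cor:Gradient}
Suppose that $X$ has continuous paths and satisfies \emph{(EH)}. Let $f$ be a continuous function such that $f(X)$ is a local submartingale, with martingale part $N^f$. Assume that the oscillation of $f$ on closed balls of radius less than $R_0$ is bounded. Then $\cE\left(\int\psi(X)\,dN^f\right)$ satisfies \emph{(EH)}, for every bounded Borel function $\psi$.
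\end{cor}

\begin{proof}
Let $B$ be such a ball, and let $b:=\inf_{\bar B}f$. By It\^o's formula, the process $(f(X)-b)^2-[N^f]$, stopped at $\tau_B$, is a local submartingale. Hence $\EE_y[N^f]_{\tau_B}\leq(\operatorname{osc}_{\bar B}f)^2$ for all $y\in B$. We conclude by Proposition \ref{prop:Energy} and Theorem \ref{thm:Main}.
\end{proof}

Formally, this transform adds the drift $\psi\nabla f$. The corollary applies, for example, to Brownian motion on a generalized Sierpi\'nski carpet \cite{BB}, with its geodesic metric.

\section{Optimality of the hypotheses}
\label{sec:Optimality}
We begin with the necessity of the size condition for diffusions.

\begin{proof}[Proof of Theorem \ref{thm:Converse}]
Condition (a) implies (b), by Proposition \ref{prop:Energy} and Theorem \ref{thm:Main}. Condition (c) is a special case of (b).

Assume (c), with constants $K$ and $\eta$, and let $M:=e^{-A}$. Let $B=B(x,r)$, where $r$ is less than $R_0$ and lies in the range of radii in (c). Set
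$$
u:=H^M_B1,\qquad B':=B(x,\eta r/4).
$$
We have $0<u\leq1$, because $A$ and $\tau_B$ are finite. If $y$ and $y'$ are within distance $\eta r/4$ of $x$, then $B(y,r/2)\subseteq B$ and $\dist(y,y')\leq\eta r/2$. By \eqref{eq:Reproducing} and (EH), it follows that $u(y')\leq Ku(y)$.

Now let $y\in B'$. Since the paths are continuous, we may take $y'=X_{\tau_{B'}}$, and we obtain
$$
u(y)=\EE_y\left[M_{\tau_{B'}}u(X_{\tau_{B'}})\right]\leq Ku(y)\,\EE_y\left[M_{\tau_{B'}}\right].
$$
Because $M\leq1$, this is \eqref{eq:Overlap} on $B'$ with $c=1/K$. Proposition \ref{prop:Energy} now gives (a). Each implication changes the range of radii by at most a constant factor, after restricting to radii less than $R_0$. This proves the last assertion.
\end{proof}

Condition \eqref{eq:Overlap} cannot be omitted for pure changes of measure either. Brownian motion with a constant drift $b\neq0$ is a Girsanov transform of Brownian motion, and its harmonic function $e^{-2b\cdot x}$ violates (EH) at large radii.

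Our last example shows that neither of the two bounds on the jumps of $M$ can be omitted, even if the constant $c$ is arbitrarily close to $1$.

\begin{exmp}[Failure without comparable jumps]
\label{exmp:Jumps}
Let $X$ be the isotropic $\alpha$-stable process in $\RR^d$, where $0<\alpha<2\leq d$, with jump density $j(x,y)=c_{d,\alpha}|x-y|^{-d-\alpha}$. It satisfies (EH) at all radii. The Green function of $B=B(0,r)$ satisfies $G_B(y,x)\leq C|x-y|^{\alpha-d}$, and the reverse bound holds, with another constant, for $x,y\in B(0,r/2)$ \cite{BGR}.

For $k\geq2$, choose $x_k$ with $|x_k|=1/k$, and let $\eps_k:=4^{-k}$ and $B_k:=B(x_k,\eps_k)$. Let $F$ be a unit ball centered at distance $4$ from the origin, and let $F_k\subset F$ be disjoint Borel sets of positive measure. Take either $b_k:=1$ for all $k$, or $b_k:=\eps_k^{-d}$ for all $k$. For $|x|<1$ and $y\in F_k$, define
$$
\kappa(x,y):=b_k\ \hbox{ if }x\in B_k,\qquad \kappa(x,y):=b_k\eps_k^d\ \hbox{ otherwise}.
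$$
For $|x|<1$ and $y\in F\setminus\bigcup_kF_k$, let $\kappa(x,y):=\kappa_0(x)$, chosen so that $\int_F(\kappa-1)j\,dy=0$. Elsewhere let $\kappa:=1$.

Given $\delta>0$, we take $\sum_k\eps_k^{-d}|F_k|$ so small that $1/2\leq\kappa_0\leq2$ and $\int|\kappa-1|j\,dy\leq\delta$ for all $x$. Then
$$
M_s:=\prod_{s'\leq s}\kappa(X_{s'-},X_{s'})
$$
is a positive multiplicative functional and a local martingale. With the first choice of $b_k$ we have $\kappa\leq2$, and with the second we have $\kappa\geq1/2$. Since $(1-\prod_i\kappa_i)^+\leq\sum_i(1-\kappa_i)^+$, every ball $D$ of radius at most $1$ satisfies
$$
\EE_z[M_{\tau_D}\wedge1]\geq1-\delta\,\EE_z[\tau_D]\geq1-C\delta,\quad\forall\, z\in D.
$$

Now let $B=B(0,r)$ with $r\leq1$. Before $\tau_B$ we have $M=1$, so the compensation formula for the jumps gives
$$
H^M_B\one_{F_k}(y)=\int_BG_B(y,x)\int_{F_k}\kappa(x,y')j(x,y')\,dy'\,dx.
$$
For large $k$, the Green function bounds yield
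$$
H^M_B\one_{F_k}(x_k)\geq C^{-1}b_k|F_k|\,\eps_k^\alpha,\qquad H^M_B\one_{F_k}(0)\leq Cb_k|F_k|\,\eps_k^d\,k^{d-\alpha}.
$$
The ratio is at least a constant times $(4^k/k)^{d-\alpha}$, while $x_k\to0$. Therefore $M$ does not satisfy (EH) for any choice of $K$, $\eta$ and $R_0$.
\end{exmp}

\end{document}
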